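\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.7,vscale=0.82]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\se}{\subseteq}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\newenvironment{prf}{\begin{proof}[\textbf{\upshape Proof.}]}{\end{proof}}

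\begin{document}
\title{\textbf{Equivalences of Analytic and Continuous Principal Bundles
with Regular Infinite-Dimensional Structure Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
M\"uller and Wockel proved that the smooth and the continuous
classification of principal bundles agree for structure groups modeled
on locally convex spaces. We strengthen ``smooth'' to ``real
analytic'' for groups $K$ that are regular in the analytic category.
Every continuous principal $K$-bundle over a finite-dimensional
paracompact analytic manifold with corners $M$ carries an analytic
structure. This structure is unique up to equivalence if $K$ has
finitely many components and either $M$ is compact or $K$ is a
Fr\'echet--Lie group. Examples show that none of these hypotheses can
be omitted.
\\[\baselineskip]
\textbf{Keywords:} regular Lie groups, real analytic principal
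bundles, Oka--Grauert principle, analytic connections, manifolds with
corners, \v{C}ech cohomology
\end{abstract}

\begin{center}\textbf{\Large Introduction}\end{center}

\noindent
The subject of this paper is the passage from continuous to real
analytic principal $K$-bundles, for Lie groups $K$ modeled on locally
convex spaces. By a theorem of M\"uller and Wockel \cite{MW}, a
continuous principal $K$-bundle over a finite-dimensional paracompact
manifold with corners has a smooth structure, which is unique up to
equivalence. If $K$ and the base are analytic, then one can ask for an
analytic structure. We call an analytic Lie group \emph{regular} if it
is regular in Milnor's sense and its evolution map is analytic. Our
main result is the following.

\begin{nntheorem}
Let $K$ be a regular analytic Lie group modeled on a locally convex
space, and let $M$ be a finite-dimensional paracompact analytic
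manifold with corners.
\begin{enumerate}
\item[\upshape(1)] Every continuous principal $K$-bundle over $M$ is
continuously equivalent to an analytic one.
\item[\upshape(2)] Suppose that $K$ has finitely many components, and
that $M$ is compact or $K$ is a Fr\'echet--Lie group. Then
continuously equivalent analytic principal $K$-bundles over $M$ are
analytically equivalent.
\end{enumerate}
\end{nntheorem}

We prove (1) in a relative form, and in (2) we obtain an analytic
equivalence in each homotopy class of continuous ones. For
Banach--Lie groups and their mapping groups, the condition on the
components is not needed. The unrestricted analytic version of the
theorem of \cite{MW} is false. Both (1) and (2) fail without
regularity, and (2) fails if either of its two additional hypotheses
is removed.

The smooth theorem has been extended to a large class of
infinite-dimensional base manifolds by Kihara \cite{Kihara}. His
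methods, like those of \cite{MW}, use smooth partitions of unity and
do not yield analytic bundles. The comparison of continuous with
analytic bundles goes back to Grauert \cite{GrauertOka}, who treated
finite-dimensional complex Lie groups over Stein spaces, and Bungart
\cite{Bungart} extended it to complex Banach--Lie groups. Real
analytic versions for finite-dimensional structure groups are due to
Tognoli \cite{Tognoli} and Guaraldo \cite{Guaraldo}. The
Oka--Grauert theory rests on Cartan's Theorem~B and on a splitting
lemma that is proved by iteration in a Banach space. Neither is
available for general locally convex fibers and groups, and we know of
no earlier analytic classification in this generality.

The paper is organized as follows. The first section fixes the
setting and collects two elementary lemmas on parallel transport and
on approximation.

The second section contains the proof of the theorem. Its central
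point is the existence of analytic connections. We construct analytic
sections of affine bundles by an iteration with the cut-off functions
of Ehrenpreis (cf.\ \cite[Sect.\ 1.4 and 8.4]{Hormander}). The
iteration converges under an interpolation condition on bounded sets,
which is patterned on the dual form of Vogt's property (DN)
\cite{Vogt}. We then show that regularity forces this condition on the
adjoint action of the identity component, without any growth
assumption on the Lie bracket. The step from the linear to the
non-linear problem is a deformation argument in the tradition of
Grauert and Cartan \cite{GrauertOka,Cartan}.

In the third section we give the counterexamples and draw conclusions
for \v{C}ech cohomology and for the twists of $K$-theory. Our
counterexample to (1) is modeled on an incomplete normed space. We do
not decide whether (1) can also fail for a non-regular group with
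complete model space.

\section{Analytic Principal Bundles}

This section introduces the groups, manifolds and bundles under
consideration. Locally convex spaces are Hausdorff, and ``analytic''
always means real analytic.

\begin{definition}[Analytic Maps]\label{def:analytic}
(cf.\ \cite{Milnor,Neeb}) A map between open subsets of complex
locally convex spaces is \emph{holomorphic} if it is smooth with
complex linear differentials. A map between open subsets of real
locally convex spaces is \emph{analytic} if it extends, near each
point, to a holomorphic map between the complexifications. By the
\emph{identity theorem}, a holomorphic map on a connected open subset
of $F_\C$ is determined by its values on any non-empty open subset of
$F$ in its domain.

If $\xi$ is an $F$-valued analytic map near
$\{x_0\}\times[0,1]\se\R^d\times\R$, then it extends holomorphically
to a product neighborhood. Hence $x\mapsto\xi(x,\cdot)$ is analytic
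near $x_0$ as a map to $C^\infty([0,1],F)$.
\end{definition}

\begin{remark}[Discs]\label{rem:discs}
A \emph{disc} in a complex locally convex space $E$ is a non-empty
bounded absolutely convex set $B$. We write $E_B$ for its span, normed
by the gauge of $B$. If $E$ is Mackey complete and $B$ is closed, then
$E_B$ is a Banach space \cite[Th.\ 2.14]{KM}. In this case a
holomorphic map from an open subset of $\C^d$ to $E$ with values in a
multiple of $B$ is holomorphic as a map to $E_B$, because its Taylor
series converge in $E_B$ by the Cauchy estimates.
\end{remark}

\begin{definition}[Regular Analytic Lie Group]
Let $K$ be an analytic Lie group with Lie algebra $\fk$ and identity
component $K_0$. For a smooth $K$-valued map $f$ we put
$\delta f=df\cdot f^{-1}$. We call $K$ \emph{regular} if for each
$\xi\in C^\infty([0,1],\fk)$ there is a smooth curve $\gamma$ with
$\gamma(0)=e$ and $\delta\gamma=\xi$, and if
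\[
\evol\colon C^\infty([0,1],\fk)\to K,\qquad \xi\mapsto\gamma(1)
\]
is analytic. Then $\fk$ is Mackey complete \cite[Rem.\ II.5.3]{Neeb}.

We fix an analytic chart $\varphi\colon W\to\varphi(W)\se\fk$ with
$\varphi(e)=0$ and absolutely convex image, and we write
$g^{[t]}:=\varphi^{-1}(t\varphi(g))$ for $g\in W$ and $t\in\R$
whenever this is defined.
\end{definition}

\begin{remark}[Examples]
Regularity in this sense is equivalent to Milnor's regularity of a
local complexification of $K$ \cite[Cor.\ 9.10]{Gloeckner}. It holds
for Milnor-regular complex Lie groups and their real forms, such as
$\operatorname{GL}_\infty(\C)$ and $\operatorname{U}_\infty$. It also
holds for each Banach--Lie group $H$ with its canonical analytic
structure, and for the mapping groups $C^\infty(N,H)$ and
$C^\omega(N,H)$ on compact manifolds (cf.\ \cite{Gloeckner}). Groups
without an analytic structure, such as diffeomorphism groups, lie
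outside our setting.
\end{remark}

\begin{remark}[Manifolds with Corners]
An \emph{analytic manifold with corners} is for us a closed subset $M$
of a finite-dimensional paracompact analytic manifold $\wt M$ without
boundary which corresponds to $[0,\infty)^n$, $n=\dim\wt M$, in
suitable local charts (cf.\ \cite{DH} for the comparison with the
definition by atlases). A map on an open subset of $M$ is analytic if
it extends locally to $\wt M$. All our assertions can be checked on
components, so we assume that $\wt M$ is second countable. By
Grauert's theorem \cite{GrauertEmb}, we may then regard $\wt M$ as a
closed analytic submanifold of some $\R^d$. The nearest point
projection is an analytic retraction of a neighborhood onto $\wt M$.
\end{remark}

\begin{definition}[Analytic Structure, Connection]
Let $\cP$ be a continuous principal $K$-bundle over $M$ with total
space $P$. An \emph{analytic structure} on $\cP$ over an open set $U$
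is given by continuous sections $\sigma_\alpha$ on an open cover
$(U_\alpha)$ of $U$ such that
$\sigma_\beta=\sigma_\alpha k_{\alpha\beta}$ with analytic transition
functions $k_{\alpha\beta}$ on
$U_{\alpha\beta}:=U_\alpha\cap U_\beta$. A local section is analytic
if it has the form $\sigma_\alpha f_\alpha$ with analytic $f_\alpha$,
and structures with the same analytic sections are identified. An
\emph{analytic bundle} is a bundle with an analytic structure over
$M$. An \emph{equivalence} is an equivariant homeomorphism over
$\id_M$, and it is analytic if it preserves analytic local sections.

An \emph{analytic connection} is a family of analytic $\fk$-valued
$1$-forms $\omega_\alpha$ on $U_\alpha$ with
\begin{equation}\label{eq:connection}
\omega_\alpha=\Ad(k_{\alpha\beta})\,\omega_\beta+\delta k_{\alpha\beta}
\quad\text{on }U_{\alpha\beta}.
\end{equation}
\end{definition}

\begin{remark}[Extension to an Open Subset of $\R^d$]\label{rem:open}
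Each analytic bundle over $M$ is the restriction of one over an open
subset of $\R^d$. Indeed, the $k_{\alpha\beta}$ extend, with unique
germs, to neighborhoods of $U_{\alpha\beta}$ in $\wt M$. Cover $M$ by
a locally finite family of open sets $V_\alpha\se\wt M$ with
$\overline{V_\alpha}\cap M\se U_\alpha$. Each $x\in M$ has a
neighborhood that meets only those $\overline{V_\alpha}$ which contain
$x$, and on which the corresponding extensions are defined and form a
cocycle. This gives a bundle over the union of these neighborhoods,
which we pull back by the retraction. In the same way, a finite
covering of $M$ extends to a neighborhood and so is again a manifold
with corners.
\end{remark}

\begin{lemma}[Parallel Transport]\label{lem:transport}
Let $K$ be regular, let $J$ be an open interval containing $0$, and
let $\cQ$ be an analytic principal $K$-bundle over $M\times J$ with an
analytic connection. Then parallel transport along the lines
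$\{x\}\times J$ is an analytic equivalence
$\cQ|_{M\times\{0\}}\times J\to\cQ$.
\end{lemma}

\begin{prf}
In a trivialization over a product set, the transport equation is
$\delta f(\partial_t)=\xi$ with $\xi=\omega_\alpha(\partial_t)$. By
\eqref{eq:connection}, it does not depend on the trivialization. Its
solution with $f(x,t_0)=e$ is
\[
f(x,t)=\evol\big(s\mapsto(t-t_0)\,\xi(x,t_0+s(t-t_0))\big),
\]
which is analytic. Locally, the transport from $0$ to $t$ is a finite
composition of such maps.
\end{prf}

\begin{lemma}[Approximation of Null-Homotopic Maps]\label{lem:null}
Let $A\se M$ be compact and let $h\colon A\to K$ be homotopic to the
constant map $e$. Then for each identity neighborhood $V$ there is an
analytic map $g$ from a neighborhood of $A$ to $K$ with
$(g^{-1}h)(A)\se V$.
\end{lemma}

\begin{prf}
The restrictions of such maps $g$ form a subgroup of the topological
group $C(A,K)$. By the Weierstrass theorem, polynomial maps are dense
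in $C(A,\fk)$, so the closure of this subgroup contains $C(A,W)$. The
closure is thus an open subgroup, and it contains the identity
component.
\end{prf}

\section{Equivalences of Analytic and Continuous Bundles}

We first develop two tools, a criterion for affine bundles to have
analytic sections and an estimate for the adjoint action of a regular
group. Together they produce analytic connections. Remark
\ref{rem:outline} explains how the main theorems are then obtained.

\begin{definition}[Control by a Disc]
Let $D$ be a disc in a complex locally convex space $E$. For $X\se E$
we write $X\prec D$ if there is a disc $D'$ such that
\[
X\se tD+t^{-1}D'\quad\text{for all }t\ge1.
\]
After replacing $D'$ by $D+D'$, the inclusion holds for all $t>0$.
Hence the sets $X\prec D$ are stable under scalar multiples, finite
sums and finite unions. They include $D$.
\end{definition}

\begin{proposition}[Analytic Sections of Affine Bundles]\label{prop:affine}
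Let $E$ be a Mackey complete complex locally convex space and
$(U_\alpha)$ an open cover of an open set $\Omega\se\R^d$. For
$x\in U_{\alpha\beta}$, let $T_{\alpha\beta}(x)\colon E\to E$ be
complex affine maps with $T_{\alpha\alpha}=\id$ and
$T_{\alpha\beta}T_{\beta\gamma}=T_{\alpha\gamma}$. Suppose that there
is a disc $D\se E$ with the following property.
\begin{itemize}
\item[$(*)$] Each point of each $U_{\alpha\beta}$ has an open
neighborhood $Z\se\C^d$ such that $(x,y)\mapsto T_{\alpha\beta}(x)y$
extends to a holomorphic map $Z\times E\to E$, affine in $y$, with
$T_{\alpha\beta}(Z)D\prec D$.
\end{itemize}
Then there are analytic maps $s_\alpha\colon U_\alpha\to E$ with
$s_\alpha=T_{\alpha\beta}s_\beta$ on $U_{\alpha\beta}$.
\end{proposition}

\begin{prf}
We use the maximum norm on $\C^d$. For a multi-index $\mu$ of
differentiation, $|\mu|$ is its order. The constants
$m,c_0,\dots,c_4,a,b,q,N_0$ below depend only on $d$.

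\emph{Step 1: Cubes.} Choose a locally finite cover of $\Omega$ by
relatively closed sets $F_\alpha\se U_\alpha$. Call an open ball
$Z\se\C^d$ with real center \emph{admissible} if $Z\cap\R^d\se\Omega$
and if, whenever $Z$ meets $F_\alpha$ and $F_\beta$, we have
$Z\cap\R^d\se U_{\alpha\beta}$ and $Z$ is as in $(*)$ for
$T_{\alpha\beta}$. Small balls around each $x\in\Omega$ are
admissible, and admissibility passes to smaller balls. So the supremum
$R(x)$ of the admissible radii $\le1$ at $x$ is positive and
$1$-Lipschitz.

Put $r=R/100$. Choose a maximal family $(x_i)_{i\in\N}$ in $\Omega$
such that the closed cubes of radius $r(x_i)/3$ around the $x_i$ are
disjoint. With $r_i=r(x_i)$, let
\[
Z_i(c)=\{z\in\C^d:|z-x_i|\le cr_i\},\qquad Q_i(c)=Z_i(c)\cap\R^d .
\]
By maximality and the Lipschitz bound, the interiors of the $Q_i(1)$
cover $\Omega$. Write $j\sim i$ if $Q_j(4)$ meets $Q_i(4)$. Then
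$|r_i-r_j|\le\frac4{100}(r_i+r_j)$, whence
\[
\tfrac12\le r_j/r_i\le2,\qquad |x_i-x_j|\le12r_i,\qquad Z_i(5)\se Z_j(22).
\]
Comparing volumes, we see that there are at most $m$ indices
$j\sim i$. Choose $\alpha(i)$ with $x_i\in F_{\alpha(i)}$ and put
$T_{ij}=T_{\alpha(i)\alpha(j)}$. The ball of radius $20r_i$ around
$x_i$ is admissible. Hence for $j\sim i$ the map $T_{ij}$ is
holomorphic near $Z_i(5)$, and there is a closed disc
$D_i\supseteq D$ with
\[
T_{ij}(Z_i(5))D\se tD+t^{-1}D_i\quad\text{for all }t\ge1,\ j\sim i.
\]
The gauge $\|\cdot\|_{i,t}$ of $tD+t^{-1}D_i$ is an equivalent norm on
the Banach space $E_{D_i}$. Since an affine map satisfies
$T(Ly)=LT(y)+(1-L)T(0)$, we have
\begin{equation}\label{eq:T}
\|T_{ij}(z)y\|_{i,t}\le2L\quad\text{for }z\in Z_i(5),\ y\in LD,\ L\ge1,\ t\ge1.
\end{equation}

\emph{Step 2: Cut-off functions and constants.} For $N\in\N$,
convolve the characteristic function of $[-\frac32,\frac32]^d$ with
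$N$ copies of a fixed mollifier, rescaled to radius $1/(4N)$. The
result $\psi_N$ has support in $(-2,2)^d$, equals $1$ on $[-1,1]^d$
and satisfies $|\partial^\mu\psi_N|\le(c_0N)^{|\mu|}$ for
$|\mu|\le N$. Put
\[
\psi_{j,N}(x)=\psi_N\big((x-x_j)/r_j\big),\qquad
\chi_{j,N}=\psi_{j,N}\prod_{l<j}(1-\psi_{l,N}).
\]
The $\chi_{j,N}$ form a partition of unity with supports in $Q_j(2)$.
On $Q_i(4)$ we use the coordinate $u=(x-x_i)/r_i$. At most $m$ of the
$\psi_{l,N}$ are non-zero there, so the Leibniz rule gives
\begin{equation}\label{eq:chi}
|\partial_u^\mu\chi_{j,N}|\le(c_1N)^{|\mu|}\quad\text{on }Q_i(4)
\text{ for }|\mu|\le N.
\end{equation}
Let $c_2=c_0+c_1+1$ and $c_3=4c_2/\pi$. For $b\in\N$ and $N\ge d+1$,
\begin{equation}\label{eq:tail}
\sum_{\nu\in\Z^d,\,|\nu|>bN}\Big(\frac{c_3N}{|\nu|}\Big)^N
\le\Big(\frac{c_3}b\Big)^N\sum_{|\nu|>bN}\Big(\frac{bN}{|\nu|}\Big)^{d+1}
\le c_4N^dc_3^N\,b^{-N/(d+1)} .
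\end{equation}
Fix $b$ so large that this is at most $e^{-2N}$ for all $N\ge d+1$.
Fix an integer $N_0\ge d+1$ such that $2m\le e^N$ and
$2(2bN+1)^d\le e^N$ for all $N\ge N_0$. Finally, set
\[
a=5+18db,\qquad q=a+1,\qquad N_k=q^kN_0 .
\]

\emph{Step 3: The iteration.} We construct $E$-valued trigonometric
polynomials $h_{i,k}$, starting with $h_{i,0}=0$, and put
\[
s_{i,k}:=\sum_{j\sim i}\chi_{j,N_{k+1}}\,T_{ij}h_{j,k}\quad\text{on }Q_i(4).
\]
The cocycle condition gives $s_{i,k}=T_{ij}s_{j,k}$ on
$Q_i(4)\cap Q_j(4)$. The polynomials will satisfy
\begin{enumerate}
\item[(a)] $h_{i,k}(Z_i(22))\se e^{aN_k}D$,
\item[(b)] $(h_{i,k+1}-s_{i,k})(Q_i(2))\se3e^{-N_{k+1}}D_i$.
\end{enumerate}
Assume that (a) holds for some $k$ and all $i$, and write $N=N_{k+1}$.
By \eqref{eq:T} and Remark \ref{rem:discs}, the Cauchy estimates apply
to $T_{ij}h_{j,k}$ in each norm $\|\cdot\|_{i,t}$. They bound its
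derivative $\partial_u^\mu$ on $Q_i(4)$ by
$2e^{aN_k}\mu!\le2e^{aN_k}N^{|\mu|}$ for $|\mu|\le N$. Together with
\eqref{eq:chi}, this shows that $f=\psi_N(u/2)\,s_{i,k}$, which has
support in $(-4,4)^d$, satisfies
\[
\|\partial_u^\mu f\|_{i,t}\le2me^{aN_k}(c_2N)^{|\mu|}\le e^N(c_2N)^{|\mu|}
\quad\text{for }|\mu|\le N,\ t\ge1.
\]
Expand $f=\sum_\nu f_\nu e_\nu$ in $E_{D_i}$ with
$e_\nu(u)=\exp(\pi\mathrm i\,\nu\cdot u/4)$. Integration by parts
yields
\[
\|f_\nu\|_{i,t}\le e^N\min\big\{1,(c_3N/|\nu|)^N\big\}\quad\text{for all }t\ge1.
\]
We use this for two values of $t$. Taking $t=1$ and using
\eqref{eq:tail}, we find that the sum over $|\nu|>bN$ has values in
$2e^{-N}D_i$. Taking $t=e^{3N}$, we can write
\[
f_\nu=f'_\nu+f''_\nu\quad\text{with}\quad
f'_\nu\in2e^{4N}D,\quad f''_\nu\in2e^{-2N}D_i .
\]
Define $h_{i,k+1}=\sum_{|\nu|\le bN}f'_\nu e_\nu$. This sum has at
most $e^N/2$ terms, so (b) holds. Since $|e_\nu|\le e^{18dbN}$ on
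$Z_i(22)$ for $|\nu|\le bN$, we also get (a) for $k+1$.

\emph{Step 4: Convergence.} On $Q_i(2)$ we have
\[
s_{i,k+1}-s_{i,k}=\sum_{j\sim i}\chi_{j,N_{k+2}}
\big(T_{ij}h_{j,k+1}-T_{ij}s_{j,k}\big),
\]
where the $j$-th term is supported in $Q_j(2)$. The linear parts of
the $T_{ij}(x)$, $x\in Q_i(2)$, are equicontinuous by compactness, so
they map $D_j$ into a bounded set. By (a) and (b), there is therefore
a closed disc $D_i'\supseteq D_i$, independent of $k$, such that
$\Delta_k=h_{i,k+2}-h_{i,k+1}$ satisfies
\[
\|\Delta_k\|\le e^{-N_{k+1}}\text{ on }Q_i(2),\qquad
\|\Delta_k\|\le2e^{aqN_{k+1}}\text{ on }Z_i(2)
\]
in the norm of $E_{D'_i}$. For $x\in Q_i(1)$ and $y\in\R^d$ with
$|y|\le r_i$, the function $\zeta\mapsto\log\|\Delta_k(x+\zeta y)\|$
is subharmonic. In the upper half of the unit disc, the harmonic
measure $\theta$ of the circular arc at the point $\mathrm i\eta$
tends to $0$ with $\eta$. Fix $\eta>0$ with $\theta(aq+1)\le\frac12$.
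Then
\[
\|\Delta_k(x+\mathrm i\eta y)\|\le2e^{(\theta aq-1+\theta)N_{k+1}}
\le2e^{-N_{k+1}/2}.
\]
So $h_{i,k}$ converges uniformly in $E_{D'_i}$ on a complex
neighborhood of the interior of $Q_i(1)$, and the limit $s_i$ is
holomorphic there. By (b), $s_i=\lim_ks_{i,k}$ at real points, whence
$s_i=T_{ij}s_j$. The maps $T_{\alpha\alpha(i)}s_i$ thus fit together
to the desired $s_\alpha$.
\end{prf}

For the rest of this section, $K$ is a regular analytic Lie group,
$E=\fk_\C$ and $\cE=C^\infty([0,1],E)$. The group $K$ need not have a
complexification, but its adjoint action can be complexified in the
following sense.

\begin{lemma}[Complexified Adjoint Action]\label{lem:Phi}
There is a holomorphic map $\cE\times E\to E$,
$(\xi,y)\mapsto\Phi(\xi)y$, linear in $y$, with
$\Phi(\xi)=\Ad(\evol\xi)$ for all real $\xi$.
\end{lemma}

\begin{prf}
The analytic map $(\xi,y)\mapsto\Ad(\evol\xi)y$ has a holomorphic
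extension $\Psi$ to a product $O\times O'$ of open zero neighborhoods.
For $\xi\in O$, let $\Phi_0(\xi)$ be the differential of
$\Psi(\xi,\cdot)$ at $0$. This has the required properties on
$O\times E$. The operators $(R_{n,j}\xi)(s)=\xi((j-1+s)/n)$,
$1\le j\le n$, are equicontinuous on $\cE$, so they all map some
absolutely convex open zero neighborhood $O_1$ into $O$. For
$\xi\in nO_1$, put
\[
\Phi(\xi)=\Phi_0(\tfrac1nR_{n,n}\xi)\cdots\Phi_0(\tfrac1nR_{n,1}\xi).
\]
For real $\xi$ this equals $\Ad(\evol\xi)$. By the identity theorem,
the definitions for different $n$ agree.
\end{prf}

\begin{lemma}[A Controlling Disc]\label{lem:disc}
Let $X\se\cE$ be compact and balanced and let $Y\se E$ be compact,
both non-empty. Then there is a disc $D\supseteq Y$ with
$\Phi(cX)D\prec D$ for every $c\ge1$.
\end{lemma}

\begin{prf}
We first show that the set
\[
\Pi(X)=\big\{\Phi(2^{-1}\xi_1)\Phi(2^{-2}\xi_2)\cdots\Phi(2^{-n}\xi_n)y:
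n\ge0,\ \xi_j\in X,\ y\in Y\big\}
\]
is bounded. Choose a smooth $\beta\colon\R\to[0,1]$ which is $0$ on
$(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$, and put
\[
\beta_j(s)=\beta\big(j(j+1)s-j\big),\qquad
L_j\xi=\beta_j'\cdot(\xi\circ\beta_j).
\]
Then $L_j\xi$ has support in $(\frac1{j+1},\frac1j)$, and
\[
\Phi(L_1\xi_1+\dots+L_n\xi_n)=\Phi(\xi_1)\cdots\Phi(\xi_n).
\]
For real $\xi_j$ this follows by reparametrizing and concatenating
evolutions, and in general from the identity theorem. Each continuous
seminorm of $\cE$ is bounded on $L_jX$ by a polynomial in $j$. As the
supports are disjoint, the series $\sum_j2^{-j}L_j\xi_j$ defines a
smooth curve, flat at $0$, and it converges in $\cE$ uniformly for
$(\xi_j)\in X^\N$. Its sums thus form a compact set $X^\#$, and
$\Pi(X)$ lies in the compact set $\Phi(X^\#)Y$. The same argument
applies to every multiple of $X$.

Let $D$ be the absolutely convex hull of $\Pi(X)$. Given $c\ge1$, put
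$A=2c$, let $D'$ be the closed absolutely convex hull of $\Pi(A^2X)$,
and let $\|\cdot\|_t$ be the gauge of $tD+t^{-1}D'$ on $E_{D'}$. For
$\xi_0,\dots,\xi_n\in X$ and $y\in Y$, consider the entire map
\[
F(\lambda)=\Phi(\lambda c\xi_0)\,\Phi(\lambda2^{-1}\xi_1)\cdots
\Phi(\lambda2^{-n}\xi_n)y=\sum_{l\ge0}F_l\lambda^l .
\]
Shifting the indices by one, we see that
$F(\lambda)\in\Pi(A|\lambda|X)$. Hence $F(\lambda)\in D$ for
$|\lambda|\le1/A$ and $F(\lambda)\in D'$ for $|\lambda|\le A$. By
Remark \ref{rem:discs} and the Cauchy estimates for these two radii,
\[
\|F(1)\|_t\le\sum_{l\ge0}\min\{t^{-1}A^l,\;tA^{-l}\}\le4
\quad\text{for all }t\ge1.
\]
Taking absolutely convex combinations gives
$\Phi(cX)D\se5(tD+t^{-1}D')$.
\end{prf}

\begin{definition}[Finite Monodromy, Banach Type]
A principal $K$-bundle $\cP$ has \emph{finite monodromy} if each
component of the covering $P/K_0\to M$ has finitely many sheets. This
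holds if $K$ has finitely many components or if $M$ is simply
connected.

We say that $K$ is of \emph{Banach type} if the topology of $\fk$ is
defined by seminorms $p$ such that the bracket and each $\Ad(g)$,
$g\in K$, are continuous on $(\fk,p)$. Examples are the Banach--Lie
groups $H$ and the groups $C^\infty(N,H)$ with $N$ compact.
\end{definition}

\begin{proposition}[Analytic Connections]\label{prop:connections}
Let $\cP$ be an analytic principal $K$-bundle over $M$. Suppose that
$\cP$ has finite monodromy or that $K$ is of Banach type. Then $\cP$
has an analytic connection over a neighborhood of any compact set
$C\se M$. If $\fk$ is a Fr\'echet space, then it has one over all of
$M$.
\end{proposition}

\begin{prf}
We may assume that $M$ is connected. In the case of finite monodromy,
the pull-back of $\cP$ to a component of $P/K_0$ reduces analytically
to $K_0$. A connection on this pull-back gives one on $\cP$ by
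averaging over the sheets. So it suffices to treat groups that are
connected or of Banach type. By Remark \ref{rem:open}, we may further
assume that $M$ is an open subset of $\R^d$, with a countable
trivializing cover. For each coordinate vector field $\partial$, we
apply Proposition \ref{prop:affine} to
\[
T_{\alpha\beta}(x)y=\Ad(k_{\alpha\beta}(x))y+\delta k_{\alpha\beta}(\partial)(x).
\]
The real parts of the resulting maps are the components
$\omega_\alpha(\partial)$ of a connection. It remains to verify $(*)$.

Let $k=k_{\alpha\beta}$ and $x_0\in U_{\alpha\beta}$. Write
$k(x_0)=g_1\cdots g_r\,g$ with $g_l\in W$, where we take $g=e$ if $K$
is connected. For $x$ near $x_0$, let $\zeta(x)$ be the logarithmic
derivative of the path
\[
s\mapsto\big(k(x)k(x_0)^{-1}\big)^{[s]}g_1^{[s]}\cdots g_r^{[s]} .
\]
Then $\zeta$ is analytic, as noted in Definition \ref{def:analytic},
and $\Ad(k(x))=\Phi(\zeta(x))\Ad(g)$. Thus $T_{\alpha\beta}$ extends
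holomorphically to a small ball $Z\se\C^d$ around $x_0$, and
\[
T_{\alpha\beta}(Z)y\se\Phi(X_Z)\Ad(g)y+Y_Z\quad\text{for all }y\in E,
\]
with compact sets $X_Z\se\cE$ and $Y_Z\se E$. Countably many such
balls $Z_n$ cover all $U_{\alpha\beta}$. For the assertion on $C$, we
first replace the cover by finitely many relatively compact open
subsets of the $U_\alpha$ that cover $C$, and then finitely many balls
suffice.

In both situations there are compact balanced sets $X$ and $Y$ that
absorb every $X_{Z_n}$ and $Y_{Z_n}$, respectively. For finitely many
sets this is clear. In the Fr\'echet case, $\cE$ and $E$ are
metrizable, so we can rescale the sets to make them tend to $0$ and
take the balanced hull of their union. If $K$ is connected, then the
disc of Lemma \ref{lem:disc} satisfies $(*)$.

Now let $K$ be of Banach type, and extend the seminorms to $E$ by
$p(y)=\sup_\vartheta p(\operatorname{Re}e^{\mathrm i\vartheta}y)$.
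The curve $y(s)=\Phi(s\,\xi(s\,\cdot))y$ satisfies
$y'(s)=[\xi(s),y(s)]$ for real $\xi$, hence for all $\xi\in\cE$. By
Gronwall's inequality, the set $G_n$ of linear parts of
$T_{\alpha\beta}$ on $Z_n$ is bounded in the operator seminorm of each
$p$. There are $\varepsilon_n>0$ such that
$G=\bigcup_n\varepsilon_nG_n$ has the same property, because there are
finitely many $G_n$ or countably many $p$ suffice. The absolutely
convex hulls $D$ and $D'$ of
\[
\bigcup_{n\ge0}2^{-n^2}G^nY\qquad\text{and}\qquad
\bigcup_{n\ge0}2^{2n+1-n^2}G^{n+1}Y
\]
are therefore discs. The set $2^{-n^2}G^{n+1}Y$ lies in
$2^{2n+1}D\cap2^{-2n-1}D'$, hence in $tD$ or in $t^{-1}D'$ for each
$t\ge1$. So $GD\prec D$, and $(*)$ follows.
\end{prf}

\begin{remark}[Outline of the Proofs]\label{rem:outline}
Connections enter twice.
\begin{itemize}
\item Two analytic approximations of a continuous section differ by a
map that is close to $e$. We deform this map to $e$ and glue the two
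approximations by parallel transport. Only $K_0$ and compact sets are
involved here, which is why the existence theorem needs nothing but
regularity.
\item The relative existence theorem joins two analytic structures by
one over $M\times\R$, and parallel transport turns it into an
equivalence.
\end{itemize}
When gluing, we use the following fact. If $A',A''\se M$ are closed
and $O\supseteq A'\cap A''$ is open, then $A'$ and $A''$ have open
neighborhoods whose intersection lies in $O$. To see this, add $O$ to
disjoint neighborhoods of $A'\setminus O$ and $A''\setminus O$. We
also use Dugundji's theorem \cite{Dugundji}, by which a continuous map
from a closed subset of a metrizable space to the convex set
$W\cong\varphi(W)$ extends to a continuous $W$-valued map on the whole
space.
\end{remark}

\begin{proposition}[Approximation of Sections]\label{prop:sections}
Let $\cP$ be an analytic principal $K$-bundle over $M$, let $C\se M$
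be compact, and let $s$ be a continuous section over $C$. Then for
each identity neighborhood $V$ there is an analytic section $\sigma$
over a neighborhood of $C$ such that $s=\sigma u$ with $u(C)\se V$.
\end{proposition}

\begin{prf}
Call a compact set $A\se C$ \emph{good} if the assertion holds for
$s|_A$ and all $V$. By Lemma \ref{lem:null}, $A$ is good as soon as
$s|_A=\sigma h$ with $\sigma$ analytic near $A$ and $h$ homotopic to
$e$. In particular, each point has a good neighborhood in $C$. It
therefore suffices to show that the union $A$ of two good sets $A'$
and $A''$ is good.

Choose open identity neighborhoods $W_2\se W_1\se W$ such that
$\varphi(W_1)$ is absolutely convex, $2\varphi(W_1)\se\varphi(W)$,
$W_1W_1\se W$ and $W_2W_2^{-1}\se W_1$. Write $s=\sigma'u'$ on $A'$
and $s=\sigma''u''$ on $A''$, where $u',u''$ have values in $W_2$ and
$\sigma',\sigma''$ are analytic on open neighborhoods $U',U''$. Then
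$\sigma''=\sigma'g$ with an analytic map $g$, and $u'=gu''$ on
$A'\cap A''$. After shrinking $U'$ and $U''$, we have
$g(U'\cap U'')\se W_1$.

The single transition function $(x,t)\mapsto g(x)^{[t]}$ defines an
analytic $K_0$-bundle over $(U'\cup U'')\times(-2,2)$. It has an
analytic connection near $A\times[0,1]$ by Proposition
\ref{prop:connections}. We apply Lemma \ref{lem:transport} to the
section over $t=0$ that equals $e$ in both trivializations. After
shrinking $U'$ and $U''$ again, we obtain maps $a_t\colon U'\to K$ and
$b_t\colon U''\to K$ for $t\in[0,1]$, analytic in $(x,t)$, with
\[
a_0=e,\qquad b_0=e,\qquad a_t=g^{[t]}b_t\ \text{ on }U'\cap U''.
\]
Thus $\sigma'a_1$ and $\sigma''b_1$ fit together to an analytic
section $\sigma$ near $A$.

Put $v''_t=(u'')^{[t]}$ on $A''$. Dugundji's theorem provides a
continuous map $v'\colon A'\times[0,1]\to W$ with $v'_0=e$, $v'_1=u'$,
and $v'_t=g^{[t]}v''_t$ on $A'\cap A''$. The maps $a_t^{-1}v'_t$ and
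$b_t^{-1}v''_t$ agree on $A'\cap A''$. They define a homotopy
$h_t\colon A\to K$ with $h_0=e$ and $s=\sigma h_1$, so $A$ is good.
\end{prf}

\begin{theorem}[Existence of Analytic Structures]\label{thm:existence}
Let $K$ be a regular analytic Lie group, $M$ an analytic manifold with
corners and $\cP$ a continuous principal $K$-bundle over $M$. Let
$C\se M$ be closed, possibly empty, and let an analytic structure on
$\cP$ be given over an open neighborhood of $C$. Then $\cP$ has an
analytic structure over $M$ that agrees with the given one near $C$.
\end{theorem}

\begin{prf}
Let $A_0$ be a closed neighborhood of $C$ inside the domain of the
given structure. Choose compact sets $B_1,B_2,\dots$ whose interiors
cover $M$, each contained in an open set over which $\cP$ is
continuously trivial. Put $A_n=A_0\cup B_1\cup\dots\cup B_n$.

Suppose that we have an analytic structure over an open set
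$U\supseteq A_{n-1}$, and let $s$ be a continuous section over an open
set $U'\supseteq B_n$. Choose a compact neighborhood $L$ of
$A_{n-1}\cap B_n$ in $U\cap U'$. Proposition \ref{prop:sections} gives
$s=\sigma u$ on $L$, with $\sigma$ analytic near $L$ and $u(L)\se W$.
Extend $u$ to a continuous map $U'\to W$. The section $su^{-1}$ over
$U'$ is then analytic on the interior of $L$. Shrink $U$ and $U'$ to
neighborhoods of $A_{n-1}$ and $B_n$ whose intersection lies in this
interior. By declaring $su^{-1}$ to be analytic on $U'$, we obtain an
analytic structure near $A_n$ that agrees with the previous one near
$A_{n-1}$.

After the $n$-th step, the structure over the interior of $A_n$ no
longer changes. These interiors cover $M$, and the theorem follows.
\end{prf}

\begin{theorem}[Analytic Bundle Equivalences]\label{thm:uniqueness}
Let $K$ be a regular analytic Lie group and let $\Theta\colon P\to P'$
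be a continuous equivalence of analytic principal $K$-bundles over an
analytic manifold with corners $M$. Suppose that
\begin{enumerate}
\item[\upshape(A)] $M$ is compact or $\fk$ is a Fr\'echet space, and
\item[\upshape(B)] $\cP$ has finite monodromy or $K$ is of Banach type.
\end{enumerate}
Then $\Theta$ is homotopic, through continuous equivalences, to an
analytic equivalence.
\end{theorem}

\begin{prf}
Consider the continuous bundle $\cP\times\R$ over $M\times\R$. Over
$t<\frac12$ we give it the product structure coming from $\cP$, and
over $t>\frac12$ the one coming from $\cP'$ by means of $\Theta$.
Theorem \ref{thm:existence}, with $C=M\times\{0,1\}$, yields an
analytic structure over $M\times\R$ that agrees with these near $C$.
By Proposition \ref{prop:connections}, there is an analytic connection
over $M\times J$ for some open interval $J\supseteq[0,1]$. Parallel
transport from $0$ to $t$ is a continuous family of continuous
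equivalences $\tau_t\colon P\to P$ with $\tau_0=\id$. By Lemma
\ref{lem:transport}, the equivalence $\Theta\circ\tau_1\colon P\to P'$
is analytic.
\end{prf}

We write $\check H^1_\omega(M,K)$, $\check H^1_s(M,K)$ and
$\check H^1_c(M,K)$ for the sets of equivalence classes of analytic,
smooth and continuous principal $K$-bundles.

\begin{corollary}[Equivalences of Analytic and Continuous Bundles]\label{cor:main}
For every regular analytic Lie group $K$ and every analytic manifold
with corners $M$, the canonical maps
\[
\check H^1_\omega(M,K)\to\check H^1_s(M,K)\to\check H^1_c(M,K)
\]
are surjective. They are bijective if {\upshape(A)} holds and $K$ has
finitely many components or is of Banach type. In particular, they are
bijective for all Banach--Lie groups and for all connected regular
analytic Fr\'echet--Lie groups.
\end{corollary}

\begin{prf}
The second map is bijective by the theorem of \cite{MW}. For the
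composition, apply Theorem \ref{thm:existence} with $C=\emptyset$ and
Theorem \ref{thm:uniqueness}.
\end{prf}

\section{Counterexamples and Related Topics}

We now show that the hypotheses of the main theorem cannot be dropped.
Afterwards we turn to \v{C}ech cohomology and to twisted $K$-theory.

\begin{proposition}[Existence Fails without Regularity]
There is a connected abelian analytic Lie group $K$, modeled on a
normed space, such that $\pi_1(K)\cong\Z$ and every analytic principal
$K$-bundle is continuously trivial. In particular, some continuous
principal $K$-bundle over $S^2$ has no analytic structure.
\end{proposition}

\begin{prf}
Consider the algebra of real rational functions without poles in
$[0,1]$, with the supremum norm on $[0,1]$. The functions that are
positive on $[0,1]$ form an open convex set $G$. It is an analytic Lie
group under multiplication, by the Neumann series in the complexified
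algebra. The function $f_0(x)=x+2$ generates a discrete subgroup, and
$K=G/\langle f_0\rangle$ has fundamental group $\Z$.

Let $v\colon G\to\Z$ be the order of vanishing at $-2$. We claim that
for each analytic map $f\colon U\to G$ on a connected manifold,
$v\circ f$ is constant on a dense $G_\delta$-set. We have
$v(f(u))\ge m$ if and only if, for some $n$, there are polynomials
$p,q$ of degree at most $n$ with $q(-2)\ne0$ and
\[
q(x)\,f(u)(x)=(x+2)^mp(x)\quad\text{for all }x\in[0,1].
\]
These equations form a linear system for the coefficients of $p$ and
$q$, with entries analytic in $u$. The condition says that the
additional equation $q(-2)=0$ raises its rank. For fixed $m$ and $n$,
both ranks are constant on a dense open subset of $U$, and the claim
follows from Baire's theorem.

Taking the generic value of $v$ defines a homomorphism from the sheaf
of analytic $G$-valued maps to $\Z$ that sends $f_0$ to $1$. Hence the
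sequence of sheaves of analytic maps associated with $\Z\to G\to K$
splits. Every analytic $K$-bundle thus lifts to a $G$-bundle, which is
continuously trivial because $G$ is contractible.
\end{prf}

The next example starts from Golod's nil algebras \cite{Golod}. Han
and Saluta \cite{HS} have used these algebras to show that a complete
model space does not imply regularity.

\begin{proposition}[Uniqueness Fails without Regularity]
There are a contractible analytic Fr\'echet--Lie group $K$ and an
analytic principal $K$-bundle over a closed surface which is
continuously but not analytically trivial.
\end{proposition}

\begin{prf}
By \cite{Golod}, there is a real graded algebra
$A=\bigoplus_{n\ge1}A_n$, generated by $x_1,\dots,x_r\in A_1$, such
that all $A_n$ are non-zero and each element of $A$ is nilpotent. We
give $(A_n)_\C$ the quotient $|\cdot|$ of the $\ell^1$-norm on words
of length $n$, so that $|ab|\le|a||b|$. By Baire's theorem and the
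identity theorem, there is an increasing sequence $\nu(n)\ge n$ with
$a^{\nu(n)}=0$ for all $a\in(A_1+\dots+A_n)_\C$.

Let $w_1\colon\N\to[1,\infty)$ be an increasing function, to be chosen
below, and put $w_{k+1}(n)=n^{2\nu(n)}w_k(2n\nu(n))$. Let $\hat A$ be
the Fr\'echet space of all series $a=\sum_na_n$, $a_n\in A_n$, with
$\|a\|_k=\sum_nw_k(n)|a_n|<\infty$ for all $k$. Then
$\|ab\|_k\le\|a\|_{k+1}\|b\|_{k+1}$. With $a_{\le n}=a_1+\dots+a_n$,
we have the formal identity
\[
(1+a)^{-1}=1-\sum_{n\ge1}(1+a_{\le n})^{-1}a_n(1+a_{\le n-1})^{-1}
\quad\text{for }a\in\hat A_\C .
\]
The $n$-th summand is a polynomial in $a$ and has no components in
degrees above $2n\nu(n)$. Its $k$-th norm is thus at most
$w_k(2n\nu(n))(1+\|a\|_1)^{2\nu(n)}|a_n|$, which is bounded by
$4^{-n}\|a\|_{k+1}$ once $n\ge2(1+\|a\|_1)$. So inversion is
holomorphic, and $K=1+\hat A$ is a contractible analytic Lie group.

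Let $\Sigma$ be a closed oriented surface of genus $r$, with universal
cover $\R^2$ and standard generators $\alpha_l,\beta_l$ of
$\pi_1(\Sigma)$. The homomorphism $\rho\colon\pi_1(\Sigma)\to K$ with
$\rho(\alpha_l)=1+x_l$ and $\rho(\beta_l)=1$ defines a flat analytic
bundle. It is continuously trivial because $K$ is contractible. Its
sections are the maps $f\colon\R^2\to K$ with
$f(\gamma p)=\rho(\gamma)f(p)$, and we can normalize them by $f(0)=1$.

Let $B\se\R^2$ be a closed ball around $0$ whose translates under
$\pi_1(\Sigma)$ cover $\R^2$. Let $\mathcal F_m$ be the set of all
normalized equivariant formal series $f=1+\sum_nf_n$ whose components
$f_n\colon\R^2\to A_n$ are analytic and extend holomorphically, with
$|f_n|\le m$, to the $\frac1m$-neighborhood of $B$ in $\C^2$. This set
does not depend on $w_1$. We claim that
\[
\varepsilon(m,n):=\inf_{f\in\mathcal F_m}\,\max_B|f_n|\in(0,\infty].
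\]
Otherwise Montel's theorem and equivariance would give an
$f\in\mathcal F_m$ with $f_n=0$ on $B$, hence on $\R^2$. But
$f_n(\alpha_{l_1}\cdots\alpha_{l_n}0)=x_{l_1}\cdots x_{l_n}$, and
these products span $A_n\ne0$.

Now choose $w_1$ with $w_1(n)\,\varepsilon(m,n)\ge n$ for all
$m\le n$. A normalized analytic section $f$ would lie in some
$\mathcal F_m$ and satisfy $\|f-1\|_1\le m$ on $B$. This gives
$w_1(n)\,\varepsilon(m,n)\le m$ for all $n$, a contradiction.
\end{prf}

\begin{proposition}[Uniqueness Fails without (A) or (B)]
In each of the following cases, there are analytic principal
$K$-bundles over $M$ that are continuously but not analytically
equivalent.
\begin{enumerate}
\item[\upshape(a)] $M=\R$, and $K$ is the connected regular group
$\R^{(\N)}$ with the finest locally convex topology.
\item[\upshape(b)] $M=S^1$, and $K=V\rtimes\Z$ for a suitable
Fr\'echet space $V$. This group is regular.
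\end{enumerate}
\end{proposition}

\begin{prf}
In both cases $\evol$ is given by integration, so $K$ is regular. We
denote the standard basis vectors by $e_n$.

(a) Let $U_0=(-\infty,\frac54)$ and $U_n=(n-\frac14,n+\frac54)$ for
$n\ge1$. The transition functions $k_n(x)=e_n/(x-n-\frac12)$ on
$U_{n-1}\cap U_n$ define a bundle, which is continuously trivial.
Suppose that $k_n=f_n-f_{n-1}$ with analytic $f_n\colon U_n\to K$. The
compact set $f_0([0,1])$ spans a finite-dimensional space, so for some
$n$ the $n$-th coordinate of $f_0$ vanishes identically. The same then
holds for $f_1,\dots,f_{n-1}$. Hence the $n$-th coordinate of $f_n$
equals $1/(x-n-\frac12)$ near $n$, and it cannot be analytic on $U_n$.

(b) Let $V$ be the space of real sequences $(v_n)_{n\in\Z}$ with
$\sup_n|v_n|\exp(e^{k|n|})<\infty$ for all $k\in\N$. Let $\Z$ act on
$V$ by the shift $(Sv)_n=v_{n+1}$. The flat bundles with holonomies
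$(0,1)$ and $(e_0,1)$ are continuously equivalent, since these
elements lie in the same component of $K$. An analytic equivalence
would yield an analytic map $\phi\colon\R\to V$ with
$\phi(x+1)=S\phi(x)+e_0$. In coordinates, this means
\[
\phi_1(x+n)=\phi_{n+1}(x),\quad\phi_0(x-n)=\phi_{-n}(x)\quad(n\ge0),
\qquad\phi_0(x+1)=\phi_1(x)+1 .
\]
Now $\phi$ extends holomorphically, with bounded image, to a complex
neighborhood of $[0,1]$. Hence $\phi_1$ extends to a right half-strip,
on which it is $O(\exp(-e^{k\operatorname{Re}z}))$ for each $k$. Such
a function vanishes by the Phragm\'en--Lindel\"of principle. Likewise
$\phi_0=0$, contradicting the last equation.
\end{prf}

For an arbitrary regular group, the obstruction to uniqueness is a
linear one.

\begin{theorem}[Criterion for Non-Abelian \v{C}ech Cohomology]
Let $K$ be a regular analytic Lie group. Then
$\check H^1_\omega(M,K)\to\check H^1_c(M,K)$ is bijective for all $M$
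if and only if every analytic principal $K$-bundle has an analytic
connection.
\end{theorem}

\begin{prf}
The proof of Theorem \ref{thm:uniqueness} uses (A) and (B) only to
obtain a connection, so the condition is sufficient. For the converse,
it suffices by Remark \ref{rem:open} to consider a bundle $\cP$ over
an open set $\Omega\se\R^d$. On the open set of all pairs $(x,y)$
whose connecting segment lies in $\Omega$, the two projections are
homotopic. The two pull-backs of $\cP$ are therefore continuously,
hence analytically equivalent. Let $\tau(x,y)\colon P_x\to P_y$ be an
analytic equivalence. Differentiating $\tau(x,y)\tau(x,x)^{-1}$ with
respect to $y$ at $y=x$ gives an analytic connection.
\end{prf}

For abelian groups, no further hypothesis is needed in higher degrees.

\begin{theorem}[Isomorphism for Abelian \v{C}ech Cohomology]
If $K$ is an abelian regular analytic Lie group and $M$ is an analytic
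manifold with corners, then the canonical map
$\check H^n_\omega(M,K)\to\check H^n_c(M,K)$ is an isomorphism for
every $n\ge2$.
\end{theorem}

\begin{prf}
Let $\mathcal A\se\mathcal C$ be the sheaves of analytic and of
continuous $K$-valued maps. As $M$ is paracompact, their \v{C}ech
cohomology is their sheaf cohomology. A section of
$\mathcal C/\mathcal A$ over an open set $U$ is the same as an
analytic structure on the bundle $U\times K$. Theorem
\ref{thm:existence} thus shows that $\mathcal C/\mathcal A$ is soft.
Its cohomology vanishes in positive degrees, and the long exact
sequence gives the assertion.
\end{prf}

\begin{remark}[Twisted $K$-Theory]
Let $\mathcal H$ be a separable infinite-dimensional Hilbert space. In
the norm topology, $\operatorname{PU}(\mathcal H)$ is a Banach--Lie
group, and the Dixmier--Douady class identifies
$\check H^1_c(M,\operatorname{PU}(\mathcal H))$ with $H^3(M,\Z)$ (cf.\
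\cite[Sect.\ 3]{MW}). Corollary \ref{cor:main} gives
\[
\check H^1_\omega(M,\operatorname{PU}(\mathcal H))\cong H^3(M,\Z).
\]
Each twist of $K$-theory by a class in $H^3(M,\Z)$ is therefore
represented by an analytic bundle, which is unique up to analytic
equivalence.
\end{remark}

\end{document}
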